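\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp duality for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp form of Ng's duality theorem for complete, not necessarily unital, operator systems.

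Let $\gamma_n(S)$ be the infimum of those $c$ for which every self-adjoint contraction in $M_n(S)$ lies below a positive element of norm at most $c$. Ng's theorem says that $S$ is dualizable exactly when $\gamma(S):=\sup_n\gamma_n(S)$ is finite.

We determine all the sequences $(\gamma_n(S))$ that arise from non-zero systems with generating cones. They are the non-decreasing sequences $(c_n)$ with $c_1\geq 1$ and $(c_n+c_1)/n$ non-increasing. Linear growth already occurs for function systems. This answers a question of Humeniuk, Kennedy and Manor in the negative.

We also compute the least distortion $\Delta(S)$ needed to make $S^*$ a dual operator system. It satisfies $|\Delta(S)-2\gamma(S)|\leq 1$ whenever it is finite, and both bounds are attained.

Finally, with no assumption on the cone, $S^\mathrm{d}$ is dualizable with distortion at most $3$, which is optimal, and $(S^\mathrm{d})^\mathrm{d}$ is the bidual of an explicit renorming of the span of $S^+$.
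\end{abstract}

\maketitle

\section{Introduction}

By a result of Choi and Effros \cite{CE}, the dual of a finite dimensional unital operator system is again a unital operator system. In infinite dimensions the dual may have no order unit, and one is led to operator systems without units. Such systems also arise in the work of Connes and van Suijlekom \cite{CvS}.

\medskip

In \cite{Ng}, Ng called a complete operator system $S$ \emph{dualizable} if $S^*$, with its usual matrix cone, becomes a dual operator system under an equivalent dual matrix norm. He proved that this happens if and only if self-adjoint matrices over $S$ are differences of positive ones, with a norm bound independent of their size \cite[Theorem 3.9]{Ng}. The resulting system is denoted by $S^\rd$. For $C^*$-algebras and unital systems, he showed that the two matrix norms differ by a factor of at most $4$, and that $(S^\rd)^\rd=S^{**}$ \cite[Theorem 3.17]{Ng}.

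\medskip

Jia and Ng \cite{JN} developed the theory for systems with generating cones, and extended the equality $(S^\rd)^\rd=S^{**}$ to approximately unital systems. Again for generating cones, Ng and Tan \cite{NT} introduced a predual construction $V\mapsto V_\#$ and the class of \emph{tight} systems. They showed that the systems $S^\rd$ are the tight dual operator systems, and that $S$ is tight if and only if $S\cong (S^\rd)_\#$.

\medskip

Humeniuk, Kennedy and Manor \cite{HKM} gave a geometric form of Ng's criterion. They showed that positive generation passes from the first matrix level to every other one, and gave a matrix ordered operator space in which the bounds are not uniform. They asked whether every positively generated function system is dualizable \cite[Question 7.3]{HKM}. Uniform positive generation also plays a role in the embedding theory of \cite{CKKP}.

\medskip

Our first result describes completely how the matrix levels in Ng's criterion are related. Put
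$$\gamma_n(S):=\sup_{x\in M_n(S)^\sa,\ \|x\|\leq 1}\ \inf\{\|u\|: u\in M_n(S)^+,\ u\geq x\}.$$
The criterion then reads $\gamma(S):=\sup_n\gamma_n(S)<\infty$. We will show that a real sequence $(c_n)$ equals $(\gamma_n(S))$ for some non-zero complete operator system with a generating cone if and only if
\begin{equation}\label{eqt:admissible}
1\leq c_1\leq c_2\leq\cdots \qquad\text{and}\qquad \frac{c_{n+1}+c_1}{n+1}\leq\frac{c_n+c_1}{n}\quad (n\in\BN)
\end{equation}
(see Theorem \ref{thm:profile}). In particular, $\gamma_n\leq(2n-1)\gamma_1$ is the best general bound, and no finite number of levels decides dualizability. Moreover, there is a function system with $\gamma_1=1$ and $\gamma_n\geq n/2$ (see Theorem \ref{thm:function}). Thus the answer to \cite[Question 7.3]{HKM} is negative, and the failure can be of the largest possible order.

\medskip

Secondly, we give a formula for the least distortion $\Delta(S)$ in Ng's theorem. When $\dim S\geq 2$, it yields
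$$\max\{2,\,2\gamma(S)-1\}\leq\Delta(S)\leq 2\gamma(S)+1$$
(see Theorem \ref{thm:distortion}), and none of these bounds can be improved. For approximately unital systems of dimension at least two, the exact value is $2$ (see Corollary \ref{cor:two}). For $C^*$-algebras, the upper bound $2$ goes back to Han \cite{Han1}.

\medskip

Thirdly, we compute the double dual of an \emph{arbitrary} complete operator system. The span of $S^+$ carries an explicit operator system norm, giving a complete system $S_\rt$ with
$$(S^\rd)^\rd=(S_\rt)^{**}$$
(see Theorem \ref{thm:bidual}). Furthermore, $S^\rd$ is always dualizable, with the optimal bound $\Delta(S^\rd)\leq 3$. When the cone is generating, $S_\rt$ is the system $(S^\rd)_\#$ of \cite{NT}, tightness means $\gamma(S)\leq 1$, and the tightness of $S^\rd$ is due to Ng and Tan. Our contribution to this part consists of the norm formula, the constants and the removal of the hypothesis on the cone.

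\medskip

Several tools are borrowed. We use the separation theorem of Effros and Winkler \cite{EW}, together with matrix gauges in the spirit of \cite{Rus}. The norm $\|\cdot\|_\rb$ below is a relative of the regularized norms in \cite{Han2} and of the base norms in \cite{BH}. The averaging identity in Section \ref{sec:levels} is a form of the covariant decomposition by which Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman \cite{ADMPR} found the sharp bound $(2n-k)/k$ for the completely bounded norm of a unital $k$-positive map into $M_n$.

\medskip

The appendix contains two remarks on function systems. The first identifies the dualizable ones among vector lattices and among $K$-convex spaces (see Theorem \ref{thm:directed}). The second shows that this description fails in general. We do not obtain a first-level description of all dualizable function systems, nor the exact set of sequences $(\gamma_n)$ that come from function systems.

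\section{Preliminaries: SMOS and domination constants}

We begin by fixing notation and quoting the facts that will be used. All SMOS and operator systems below are norm complete.

\medskip

A \emph{semi-matrix ordered operator space} (SMOS) is an operator space $X$ with an involution that is isometric on each $M_n(X)$, and with closed cones $M_n(X)^+\subseteq M_n(X)^\sa$ that are stable under direct sums and under $x\mapsto\alpha^*x\alpha$ for scalar matrices $\alpha$. An \emph{operator system} is a closed self-adjoint subspace of some $\CL(\KH)$, with the induced structure. A \emph{function system} is such a subspace of a commutative $C^*$-algebra. We put
$$X_0:=\operatorname{span}X^+,\qquad K_n(X):=\{u\in M_n(X)^+:\|u\|\leq 1\},\qquad K(X):={\bigcup}_nK_n(X).$$
The cone is \emph{generating} if $X_0=X$. The positive part of a self-adjoint operator $a$ is written $a_+$. For $x\in M_n(X)$, we set $\tilde x:=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, so that $\|\tilde x\|=\|x\|$.

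\medskip

The dual $X^*$ is a SMOS. An element $f\in M_m(X^*)$ is viewed as a map from $X$ to $M_m$, and it is positive when this map is completely positive. For $x\in M_n(X)$, we write $f(x):=[f_{i,j}(x_{k,l})]$. Evaluation gives a map
$$\mu:X^*\to N_X:={\prod}_n\ell_\infty(K_n(X);M_n),\qquad \|f\|^\rd:=\|\mu(f)\|=\sup_{u\in K(X)}\|f(u)\|.$$
As in \cite{Ng,JN,NT}, $X^\rd$ is the weak-$^*$-closure of $\mu(X^*)$ in the von Neumann algebra $N_X$. We define
$$\Delta(X):=\inf\{C\geq 0:\|f\|\leq C\|f\|^\rd\text{ for all matrices }f\text{ over }X^*\}\in[0,\infty].$$
By \cite[Proposition 3.6 and Theorem 3.9]{Ng}, $X$ is dualizable if and only if $\Delta(X)<\infty$. In that case, $\|\cdot\|^\rd$ is the largest equivalent dual operator system norm below the dual matrix norm. Hence $\Delta(X)$ is the least possible distortion.

\medskip

Part (a) of the next lemma is \cite[Theorem 5.4]{EW}, after taking the self-adjoint part of the separating map. Parts (b) and (c) are Lemmas 2.5 and 2.9 of \cite{Ng}.

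\begin{lem}\label{lem:known}
(a) Let $Z$ be a locally convex space with a continuous involution. Let $C_k\subseteq M_k(Z)^\sa$ be closed sets containing $0$, stable under direct sums and under compressions by isometries. If $z\in M_n(Z)^\sa\setminus C_n$, then there is a continuous self-adjoint linear map $\phi:Z\to M_n$ with $\phi(y)\leq 1$ for all $y\in\bigcup_kC_k$, and $\phi(z)\not\leq 1$.

\smnoind
(b) A weak-$^*$-continuous linear map between dual Banach spaces that is bounded below is a weak-$^*$-homeomorphism onto a weak-$^*$-closed subspace.

\smnoind
(c) If $S$ is an operator system and $z\in M_n(S^{**})$, then $\|z\|=\sup\{\|z(\phi)\|:\phi\in K(S^*)\}$.
\end{lem}

\begin{defn}
Let $X$ be a SMOS. With $\inf\emptyset=\infty$, we set
\begin{align*}
\nu(x)&:=\inf\{\|u\|:u\in M_n(X)^+,\ u\geq x\}&&(x\in M_n(X)^\sa),\\
\|x\|_\rb&:=\inf\{\|\alpha\|\|w\|\|\beta\|:x=\alpha w\beta,\ w\in M_k(X)^+,\ k\in\BN\}&&(x\in M_n(X)),
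\end{align*}
where $\alpha$ and $\beta$ are rectangular scalar matrices. The \emph{domination constants} of $X$ are
$$\gamma_n(X):=\sup\{\nu(x):x\in M_n(X)^\sa,\ \|x\|\leq 1\},\qquad\gamma(X):={\sup}_n\gamma_n(X).$$
\end{defn}

Both $\nu$ and $\|\cdot\|_\rb$ depend only on the positive elements and their norms. The function $\nu$ is sublinear, and Ruan's axioms give
\begin{equation}\label{eqt:gauge}
\nu\Big({\sum}_i\alpha_i^*x_i\alpha_i\Big)\leq\Big\|{\sum}_i\alpha_i^*\alpha_i\Big\|\,{\max}_i\,\nu(x_i).
\end{equation}

\begin{lem}\label{lem:base}
Let $X$ be a SMOS.

\smnoind
(a) One has $\|x\|\leq\|x\|_\rb$, with equality for positive $x$. Moreover, $\|x\|_\rb<\infty$ if and only if $x\in M_n(X_0)$, and $X_\rb:=(X_0,\|\cdot\|_\rb)$ is a complete operator space with isometric involution.

\smnoind
(b) For $x\in M_n(X)^\sa$,
$$2\nu(x)-\|x\|\leq\|x\|_\rb\leq 2\nu(x)+\|x\|.$$
In particular, $\nu(x)\leq\|x\|_\rb$. If $n=1$, then $\|x\|_\rb=\inf\{\|u\|+\|v\|:x=u-v;\ u,v\in X^+\}$.

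\smnoind
(c) Evaluation identifies the dual SMOS $(X_\rb)^*$ with $X^\rd$, preserving the matrix norm, the matrix cone and the weak-$^*$-topology.
\end{lem}
\begin{proof}
(a) The first statement is clear. Taking direct sums of factorizations gives Ruan's axioms and the triangle inequality, and taking adjoints shows that the involution is isometric. For a row $\alpha$ and a column $\beta$, one has
$$4\alpha w\beta={\sum}_{k=0}^3\,\mathrm{i}^k(\beta+\mathrm{i}^k\alpha^*)^*w(\beta+\mathrm{i}^k\alpha^*).$$
Hence every $x\in X$ with $\|x\|_\rb<1$ equals $\sum_{k=0}^3\mathrm{i}^ku_k$ with $u_k\in K_1(X)$. It follows that $\|\cdot\|_\rb$ is finite exactly on matrices over $X_0$.

It also follows that an absolutely convergent series in $X_\rb$ is a linear combination of four absolutely convergent series of positive elements. Each of these converges in $X$ and has positive tails. As the two norms agree on positive elements, it converges in $X_\rb$.

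\smnoind
(b) If $u\geq 0$ and $u\geq x$, then $\|x\|_\rb\leq\|u\|+\|u-x\|\leq 2\|u\|+\|x\|$. Conversely, let $x=\alpha w\beta$ with $w\geq 0$ and $\|\alpha\|=\|\beta\|=1$. Put
$$\sigma:=(\alpha^*+\beta)/2,\quad\delta:=(\alpha^*-\beta)/2,\quad u:=\sigma^*w\sigma,\quad v:=\delta^*w\delta.$$
Then $u-v=(x+x^*)/2=x$ and $\sigma^*\sigma+\delta^*\delta\leq 1$. Thus $\|u+v\|\leq\|w\|$, and
$$2\nu(x)\leq\|2u\|=\|(u+v)+x\|\leq\|w\|+\|x\|.$$
When $n=1$, the matrices $\sigma$ and $\delta$ are columns, and so $\|u\|+\|v\|\leq\|w\|$.

\smnoind
(c) By the definition of $\|\cdot\|_\rb$, the norm of $f\in M_m((X_\rb)^*)$ is $\sup_{u\in K(X)}\|f(u)\|$. Hence evaluation from $(X_\rb)^*$ to $N_X$ is a complete isometry, and it clearly preserves and reflects positivity. It is weak-$^*$-continuous, because $X_\rb$ is complete and the entries of elements of $K(X)$ lie in its unit ball. By Lemma \ref{lem:known}(b), it is a weak-$^*$-homeomorphism onto a weak-$^*$-closed subspace. Since the inclusion $X_\rb\to X$ is injective, the image of $X^*$ is weak-$^*$-dense in $(X_\rb)^*$. This subspace is therefore $X^\rd$.
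\end{proof}

From now on, we identify $X^\rd$ with $(X_\rb)^*$. If $S\subseteq\CL(\KH)$, the compressions to finite dimensional subspaces of $\KH$ restrict to elements of $K(S^\rd)$. They determine both the norm and the positivity of matrices over $S_0$.

\section{Dual spaces of arbitrary operator systems as dual operator systems}

We first put the criterion of \cite[Theorem 3.9]{Ng} into quantitative form.

\begin{thm}\label{thm:distortion}
Let $X$ be a SMOS.

\smnoind
(a) $\Delta(X)=\sup\{\|x\|_\rb:x\in M_n(X);\ \|x\|\leq 1;\ n\in\BN\}$.

\smnoind
(b) $2\gamma(X)-1\leq\Delta(X)\leq 2\gamma(X)+1$.

\smnoind
(c) If $X$ is an operator system with $\dim X\geq 2$, then $\Delta(X)\geq 2$.
\end{thm}
\begin{proof}
(a) If $\|\cdot\|_\rb\leq C\|\cdot\|$, then $\|f\|\leq C\|f\|^\rd$ by Lemma \ref{lem:base}(c). Conversely, suppose that $\Delta(X)<\infty$. The adjoint of the inclusion $X_\rb\to X$ is then bounded below. As both spaces are complete, the inclusion is a Banach space isomorphism. Since an operator space embeds completely isometrically in its bidual,
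$$\|x\|_\rb=\sup\{\|f(x)\|:\|f\|^\rd\leq 1\}\leq\Delta(X)\|x\|.$$

\smnoind
(b) This follows from part (a) and Lemma \ref{lem:base}(b), because $\|x\|_\rb\leq\|\tilde x\|_\rb$ for every $x$.

\smnoind
(c) The function $x\mapsto\|x_+\|-\|(-x)_+\|$ is odd and continuous on the unit sphere of $X^\sa$, which is connected. Hence there is an $x$ in this sphere with $\|x_+\|=\|(-x)_+\|=1$. If $x=u-v$ with $u,v\geq 0$, then $\|u\|,\|v\|\geq 1$. Thus $\|x\|_\rb\geq 2$, by Lemma \ref{lem:base}(b).
\end{proof}

The next lemma says that $K(S)$ and $K(S^\rd)$ play symmetric roles. It is used in all the remaining constructions.

\begin{lem}\label{lem:polar}
Let $S$ be an operator system.

\smnoind
(a) If $x\in M_n(S_0)^\sa$, then $\nu(x)=\sup\{\|\phi(x)_+\|:\phi\in K_n(S^\rd)\}$.

\smnoind
(b) If $f\in M_n(S^\rd)^\sa$, then $\nu(f)=\sup\{\|f(u)_+\|:u\in K_n(S)\}$.

\smnoind
In both parts, $K_n$ may be replaced by $K$.
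\end{lem}
\begin{proof}
In both parts, the supremum over $K$ is at most $\nu$. For instance, if $x\leq u$ and $u\geq 0$, then $\phi(x)\leq\phi(u)\leq\|u\|$. It remains to bound $\nu$ by the supremum over $K_n$.

\smnoind
(a) Let $C_k:=\{y\in M_k(S_\rb)^\sa:\nu(y)\leq 1\}$. These sets are matrix convex by \eqref{eqt:gauge}. They are closed, since $\nu$ is sublinear and $\nu\leq\|\cdot\|_\rb$. Suppose that $\nu(x)>t>0$. Lemma \ref{lem:known}(a) gives a self-adjoint $\phi\in M_n(S^\rd)$ with $\phi\leq 1$ on each $C_k$ and $\|\phi(x)_+\|>t$. As $C_k$ contains $-M_k(S)^+$, the map $\phi$ is completely positive. As $C_k$ contains $K_k(S)$, we get $\phi\in K_n(S^\rd)$.

\smnoind
(b) Let $C_k:=K_k(S^\rd)-M_k(S^\rd)^+$. These sets are matrix convex. Each is the sum of a weak-$^*$-compact set and a weak-$^*$-closed set, and so is weak-$^*$-closed. If $\nu(f)>t>0$, then $f/t\notin C_n$. Applying Lemma \ref{lem:known}(a) in the weak-$^*$-topology, we obtain $u\in M_n(S_0)^\sa$ with $g(u)\leq 1$ for all $g\in\bigcup_kC_k$, and $\|f(u)_+\|>t$. It follows that $0\leq\phi(u)\leq 1$ for every $\phi\in K(S^\rd)$. Testing with compressions gives $u\in K_n(S)$.
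\end{proof}

For an operator system $S$, define
$$\|x\|_\rt:=\nu(\tilde x)\qquad(x\in M_n(S_0)).$$
Let $S_\rt$ be the space $S_0$ with these norms and with the cones $M_n(S)^+$. The \emph{canonical map} $\beta_S:(S^\rd)^\rd\to S^{**}$ of \cite{JN} is the weak-$^*$-continuous map induced by the adjoint of $\mu:S^*\to S^\rd$. For dualizable $S$, its inverse is the map $\tau_S$ of \cite{Ng}.

\begin{thm}\label{thm:bidual}
Let $S$ be any operator system.

\smnoind
(a) $S_\rt$ is a complete operator system, and
$$\|x\|\leq\|x\|_\rt\leq\|x\|_\rb\leq 3\|x\|_\rt\qquad(x\in M_n(S_0)).$$
Moreover, $\gamma(S_\rt)\leq 1$ and $(S_\rt)^\rd=S^\rd$.

\smnoind
(b) $\gamma(S^\rd)\leq 1$. In particular, $S^\rd$ is dualizable.

\smnoind
(c) $(S^\rd)^\rd=(S_\rt)^{**}$ as dual operator systems, and $\Delta(S^\rd)=\Delta(S_\rt)\leq 3$.

\smnoind
(d) If $S$ has a generating cone, then $\|\beta_S^{-1}\|_\cb=\gamma(S)$. In general, $\beta_S$ is a surjective complete isometry if and only if $\gamma(S)\leq 1$, and this holds if and only if $S=S_\rt$.
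\end{thm}
\begin{proof}
(a) Since $\|\phi(\tilde x)_+\|=\|\phi(x)\|$, Lemma \ref{lem:polar}(a) gives
\begin{equation}\label{eqt:t-norm}
\|x\|_\rt=\sup\{\|\phi(x)\|:\phi\in K(S^\rd)\}.
\end{equation}
Thus the direct sum of all $\phi\in K(S^\rd)$ is a complete isometry on $S_\rt$. It is completely positive, and it reflects positivity because the compressions are among its summands. Relation \eqref{eqt:t-norm} also gives $\|x\|\leq\|x\|_\rt\leq\|x\|_\rb$. By Lemma \ref{lem:base}(b),
$$\|x\|_\rb\leq\|\tilde x\|_\rb\leq 2\|x\|_\rt+\|x\|\leq 3\|x\|_\rt.$$
Hence $S_\rt$ is complete. The three norms agree on positive elements, and so $S$ and $S_\rt$ have the same $\nu$, the same $\|\cdot\|_\rb$ and the same operator system dual. For self-adjoint $x$, Lemma \ref{lem:polar}(a) and \eqref{eqt:t-norm} give
\begin{equation}\label{eqt:t-sa}
\|x\|_\rt=\max\{\nu(x),\nu(-x)\}.
\end{equation}
Therefore $\gamma(S_\rt)\leq 1$.

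\smnoind
(b) Lemma \ref{lem:polar}(b) gives $\nu(f)\leq\|f\|^\rd$. Now apply Theorem \ref{thm:distortion}(b).

\smnoind
(c) Put $T:=S^\rd=(S_\rb)^*$. By parts (a) and (b), the spaces $T^\rd$, $T^*=(S_\rb)^{**}$ and $(S_\rt)^{**}$ coincide as vector spaces, and have the same weak-$^*$-topology.

We claim that $K(T)=K((S_\rt)^*)$. The inclusion $\subseteq$ follows from \eqref{eqt:t-norm}, and the reverse one follows from $K(S_\rt)=K(S)$. The norm and the cone of $T^\rd$ are defined by evaluation on $K(T)$. Those of $(S_\rt)^{**}$ are given by evaluation on $K((S_\rt)^*)$, by Lemma \ref{lem:known}(c). This proves the first statement.

Consequently, $\Delta(T)$ is the completely bounded norm of the identity map from $(S_\rt)^{**}$ to $(S_\rb)^{**}$. This equals the completely bounded norm of the identity from $S_\rt$ to $S_\rb$. The latter is $\Delta(S_\rt)$ by Theorem \ref{thm:distortion}(a), and is at most $3$ by part (a).

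\smnoind
(d) Let $j:S_\rt\to S$ be the inclusion. Under our identifications, $\mu=j^*$ and $\beta_S=j^{**}$. If the cone is generating, then $j$ is bijective, and $\|j^{-1}\|_\cb=\gamma(S)$ by \eqref{eqt:t-sa} and the definition of $\|\cdot\|_\rt$. In particular, $\gamma(S)\leq 1$ implies $S=S_\rt$, and the converse follows from part (a). Finally, $j^{**}$ is a surjective complete isometry if and only if $j$ is.
\end{proof}

The morphisms between duals can also be described without any hypothesis.

\begin{cor}
Let $S$ and $T$ be operator systems. Taking adjoints is a bijection from the completely positive complete contractions $S_\rt\to T$ onto the weak-$^*$-continuous completely positive complete contractions $T^\rd\to S^\rd$.
\end{cor}
\begin{proof}
A completely positive complete contraction $\phi:S_\rt\to T$ sends $K(S)$ into $K(T)$. It is therefore completely contractive from $S_\rb$ to $T_\rb$, and its adjoint has the required properties.

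Conversely, a map of the second kind equals $\phi^*$ for a bounded map $\phi:S_\rb\to T_\rb$. Then $\psi\circ\phi\in K(S^\rd)$ for every compression $\psi$ of $T$. Hence $\phi$ is completely positive, and $\|\phi(x)\|\leq\|x\|_\rt$ by \eqref{eqt:t-norm}.
\end{proof}

Jia and Ng proved that $S$ is approximately unital if and only if $S^{**}$ is unital, and that $\beta_S$ is then a surjective complete isometry \cite{JN}. This class contains all $C^*$-algebras and all unital operator systems.

\begin{cor}\label{cor:two}
If $S$ is approximately unital and $\dim S\geq 2$, then $\Delta(S)=2$.
\end{cor}
\begin{proof}
In a unital system, a contraction $x$ is a corner of the positive element $1+\tilde x$, and so $\|x\|_\rb\leq 2$. Thus $\Delta(S^{**})\leq 2$. By the quoted result and Theorem \ref{thm:bidual}, we have $S=S_\rt$ and $S^\rd=(S^\rd)_\rt$. Hence
$$\Delta(S)=\Delta(S^\rd)=\Delta((S^\rd)^\rd)=\Delta(S^{**})\leq 2.$$
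The reverse inequality is Theorem \ref{thm:distortion}(c).
\end{proof}

The remaining constants in Theorems \ref{thm:distortion} and \ref{thm:bidual} are optimal as well.

\begin{eg}\label{eg:sharp}\rm
(a) Let $c\geq 1$. Consider the space $R$ of all $a\in\BC^4$ with $a_1+a_4=a_2+a_3=:\omega(a)$, embedded in $\ell_\infty^6$ by
$$a\mapsto\big(a_1,\,a_2,\,a_3,\,a_4,\,a_1+a_3+(c-1)\omega(a),\,a_2+a_4+(c-1)\omega(a)\big).$$
The element $x:=(0,-1,1,0)$ has norm $1$. The positive elements $u:=(0,0,1,1)$ and $v:=(1,1,0,0)$ have norm $c$, and $-v\leq x\leq u$. Thus $R_0=R$ and $\|x\|_\rt\leq c$.

If $x=a-b$ with $a,b\geq 0$, then $a_3\geq 1$, $b_2\geq 1$, $b_4=a_4$ and $\omega(b)=\omega(a)\geq 1$. The last two coordinates give
$$\|a\|+\|b\|\geq a_1+a_3+b_2+b_4+2(c-1)\omega(a)\geq 2c+1.$$

Let $S:=\{y\oplus c^{-1}y:y\in R\}\subseteq R\oplus_\infty R_\rt$. It has the same positive elements as $R$, with the same norms. Hence $\nu(y)\leq\|y\|_\rt\leq c\|y\|_S$, while $\|x\|_S=1$ and $\|x\|_\rb\geq 2c+1$. Theorem \ref{thm:distortion} now gives $\gamma(S)=c$ and $\Delta(S)=2c+1$. For $c=1$, we get $\Delta(S^\rd)=3$.

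\smnoind
(b) Let $c\geq 2$, and let $S$ be $\BC^2$, embedded in $\ell_\infty^3$ by $y\mapsto(y_1+y_2,\,y_1/c,\,y_2/(c-1))$. The element $x:=(c,1-c)$ has norm $1$, and $\nu(x)\geq c$. The positive elements $(1,0)$ and $(0,1)$ have norm $1$, and every $y\in M_n(S)$ equals
$$(y_1+y_2)\otimes(1,0)+y_2\otimes(-1,1).$$
Therefore $\|y\|_\rb\leq(1+2(c-1))\|y\|$. By Theorem \ref{thm:distortion}, $\gamma(S)=c$ and $\Delta(S)=2c-1$.
\end{eg}

\section{Domination constants of operator systems and function systems}\label{sec:levels}

We now compare the different matrix levels. Let $\xi$ be uniformly distributed on the unit sphere of $\BC^n$, and put $p:=\xi\xi^*$. We will use the standard formulas
\begin{equation}\label{eqt:moments}
\BE[p]=\frac1n\,1,\qquad\BE[pap]=\frac{a+\Tr(a)1}{n(n+1)}\qquad(a\in M_n).
\end{equation}
We will also use that, for a $c_0$-direct sum of operator systems,
\begin{equation}\label{eqt:sum}
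\gamma_m\Big({\bigoplus}_n^{c_0}S_n\Big)={\sup}_n\,\gamma_m(S_n).
\end{equation}
Indeed, a dominating element can be chosen one coordinate at a time, and it can be projected onto each coordinate.

\begin{thm}\label{thm:profile}
(a) Let $X$ be a SMOS with a generating cone. Then the constants $\gamma_n:=\gamma_n(X)$ are finite, the sequence $(\gamma_n)$ is non-decreasing, and the sequence $((\gamma_n+\gamma_1)/n)$ is non-increasing. If $X$ is a non-zero operator system, then $\gamma_1\geq 1$.

\smnoind
(b) Conversely, for every real sequence $(c_n)$ satisfying \eqref{eqt:admissible}, there is a separable operator system $S$ with a generating cone such that $\gamma_n(S)=c_n$ for all $n\in\BN$.
\end{thm}
\begin{proof}
(a) The inclusion $X_\rb\to X$ is a bijection of Banach spaces. The open mapping theorem and the inequality $\nu\leq\|\cdot\|_\rb$ give $\gamma_1<\infty$. Monotonicity follows from $\nu(x\oplus 0)=\nu(x)$. In an operator system one has $\nu(x)\geq\|x_+\|$, which gives the last statement.

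Let $n\geq 2$ and $q:=1-p$. Since $pap=(\xi^*a\xi)p$, we have
$$\BE[qaq]=\Big(1-\frac2n\Big)a+\BE[pap],\qquad\BE[(\xi^*a\xi)q]=\frac{\Tr(a)}n\,1-\BE[pap].$$
Together with \eqref{eqt:moments}, this gives
\begin{equation}\label{eqt:identity}
(n-1)^2a=\BE\big[n^2qaq-n(\xi^*a\xi)q\big]\qquad(a\in M_n).
\end{equation}
This is an identity in the finite dimensional space of linear maps on $M_n$. By Carath\'eodory's theorem, the expectation may be replaced by a finite convex combination over unit vectors $\xi_i$, with weights $t_i$.

Write $1-\xi_i\xi_i^*=V_iV_i^*$, where $V_i:\BC^{n-1}\to\BC^n$ is an isometry. Taking $a=1$ shows that $\sum_it_iV_iV_i^*=\frac{n-1}n1$. For a self-adjoint contraction $x\in M_n(X)$, the identity becomes
$$(n-1)^2x=n^2\sum_it_iV_i(V_i^*xV_i)V_i^*+n\sum_it_iV_i\big(1_{n-1}\otimes(-\xi_i^*x\xi_i)\big)V_i^*.$$
By \eqref{eqt:gauge}, we obtain $(n-1)^2\nu(x)\leq n(n-1)\gamma_{n-1}+(n-1)\gamma_1$. Thus $\gamma_n$ is finite, by induction, and
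$$(n-1)(\gamma_n+\gamma_1)\leq n(\gamma_{n-1}+\gamma_1).$$

\smnoind
(b) By \eqref{eqt:sum}, it suffices to construct, for each $n$, a finite dimensional operator system $S_n$ with
\begin{equation}\label{eqt:goal}
\gamma_m(S_n)\leq c_m\quad(m\in\BN)\qquad\text{and}\qquad\gamma_n(S_n)\geq c_n.
\end{equation}

We first define a unital system $R$. For $a\in M_n$, set
$$\pi(a):=\bigoplus_{l=1}^n\ \bigoplus_V\ c_l^{-1}V^*aV,$$
where $V$ runs through the isometries from $\BC^l$ to $\BC^n$. Every vector of $\BC^m\otimes\BC^n$ lies in some $\BC^m\otimes V\BC^l$ with $l=\min\{m,n\}$. Since $c_l\leq c_m$, it follows that
\begin{equation}\label{eqt:schmidt}
\|a\|\leq c_m\|\pi(a)\|\qquad(a\in M_m(M_n)^\sa).
\end{equation}
Let $R$ be the unital operator system consisting of the operators
$$\rho(t,a):=(t1+\pi(a))\oplus(t1-\pi(a))\qquad(t\in\BC;\ a\in M_n).$$

Next, let $S_n$ be the space $R^*$, made into an operator system by the embedding
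$$f\mapsto f(1)\oplus\bigoplus_{m\in\BN}\ \bigoplus_{r\in K_m(R)}c_m^{-1}f(r).$$
A matrix $f$ over $S_n$ is positive exactly when it is a completely positive map on $R$. In that case $\|f\|^\rd=\|f(1)\|$, and this is also its norm in $S_n$, because $c_m\geq 1$. Hence $S_n$ and $R^\rd$ have the same function $\nu$. Lemma \ref{lem:polar}(b) gives
\begin{equation}\label{eqt:nu-Sn}
\nu(f)=\sup_{r\in K_m(R)}\|f(r)_+\|\leq c_m\|f\|_{S_n}\qquad(f\in M_m(S_n)^\sa).
\end{equation}
This is the first half of \eqref{eqt:goal}.

For the second half, define $f\in M_n(S_n)^\sa$ by $f(\rho(t,a)):=2a$. Then $f(1)=0$. If $r=\rho(t,a)\in K_m(R)$, then $2\pi(a)$ is a difference of two positive contractions, and so $\|f(r)\|\leq c_m$ by \eqref{eqt:schmidt}. Thus $\|f\|_{S_n}\leq 1$.

Let $P\in M_n(M_n)$ be the projection onto the unit vector $n^{-1/2}\sum_ie_i\otimes e_i$, and put
$$e:=(c_n+c_1)P-c_11.$$
For an isometry $V:\BC^l\to\BC^n$, the positive operator $(1\otimes V)^*P(1\otimes V)$ has norm $l/n$. The corresponding compression of $e$ therefore lies between $-c_1$ and $(c_n+c_1)l/n-c_1$. By \eqref{eqt:admissible}, both numbers belong to $[-c_l,c_l]$. Hence $\|\pi(e)\|\leq 1$, and $r:=\rho(1_n/2,e/2)$ belongs to $K_n(R)$. As $f(r)=e$ has the eigenvalue $c_n$, Relation \eqref{eqt:nu-Sn} gives $\nu(f)\geq c_n$.
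\end{proof}

Taking $c_n=\max\{1,2n/k-1\}$ gives the following consequence.

\begin{cor}
For a SMOS with a generating cone and $k\leq n$, one has
$$\gamma_n\leq\frac nk\gamma_k+\Big(\frac nk-1\Big)\gamma_1.$$
For each $k$, there is a non-dualizable operator system with $\gamma_1=\dots=\gamma_k=1$ in which equality holds for all $n\geq k$.
\end{cor}

The systems built in Theorem \ref{thm:profile}(b) are realized noncommutatively. A different construction shows that commutativity does not improve the order of growth.

\begin{thm}\label{thm:function}
There is a separable function system $S$ with a generating cone such that
$$\gamma_1(S)=1\qquad\text{and}\qquad n/2\leq\gamma_n(S)\leq 2n-1\quad(n\in\BN).$$
In particular, $S$ is not dualizable.
\end{thm}
\begin{proof}
The upper bound follows from Theorem \ref{thm:profile}(a). By \eqref{eqt:sum}, it suffices to find finite dimensional function systems $S_n$ with $\gamma_1(S_n)=1$ and $\gamma_n(S_n)\geq n/2$.

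Choose a finite set $\Omega$ of unit vectors in $\BC^n$, and put $\hat a(\eta):=\eta^*a\eta$ for $a\in M_n$ and $\eta\in\Omega$. If $\Omega$ is a fine enough net, then $\|a\|\leq\frac{n+1}n\|\hat a\|_\infty$ for all self-adjoint $a$. Consider the unital function system
$$R:=\{(g,h)\in\ell_\infty(\Omega)\oplus\ell_\infty(\Omega):g-h=\hat a\text{ for some }a\in M_n\}.$$
Let $S_n$ be $R^*$, embedded in $C(K_1(R))$ by evaluation. An element of $M_m(S_n)$ is positive exactly when it is a positive map from $R$ to $M_m$.

Positive functionals on $R$ are completely positive and attain their norm at $1$. Thus, at the first level, $S_n$ and $R^\rd$ have the same function $\nu$. Lemma \ref{lem:polar}(b) gives $\gamma_1(S_n)=1$.

Define $x\in M_n(S_n)^\sa$ by $x(g,h):=a$, where $g-h=\hat a$. Then $\|x\|\leq(n+1)/n$. Suppose that $u\in M_n(S_n)^+$ and $u\geq x$. The matrices $A_\eta:=u(\delta_\eta,\delta_\eta)$ are positive, and their sum over $\eta\in\Omega$ is $u(1)$. For every rank one projection $p$, both $(\hat p,0)$ and $(0,\hat p)$ belong to $R^+$. Hence
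$${\sum}_{\eta\in\Omega}(\eta^*p\eta)A_\eta=u(\hat p,\hat p)\geq u(\hat p,0)\geq x(\hat p,0)=p.$$
Multiplying by $p$ and taking traces gives $1\leq\sum_\eta\Tr(p\,\eta\eta^*pA_\eta)$. We now average over $p$ and use \eqref{eqt:moments}:
$$1\leq\sum_{\eta\in\Omega}\frac{\Tr((\eta\eta^*+1)A_\eta)}{n(n+1)}\leq\frac{2\Tr(u(1))}{n(n+1)}\leq\frac{2\|u\|}{n+1}.$$
Therefore $\nu(x)\geq(n+1)/2$, and $\gamma_n(S_n)\geq n/2$.
\end{proof}

\appendix\section{Two remarks on function systems}

\subsection{Vector lattices and $K$-convex spaces.}
Let $S\subseteq C(Y)$ be a function system. We call $S$ \emph{boundedly directed} if there is a constant $C$ such that every finite subset of the unit ball of $S^\sa$ has an upper bound in $S^\sa$ of norm at most $C$. For reflexive $S$, this is equivalent to the existence of an order unit, by weak compactness and Baire's theorem.

\medskip

Every boundedly directed function system is dualizable. In fact, let $x\in M_n(S)^\sa$ be a contraction, and let $\Omega$ be as in the proof of Theorem \ref{thm:function}. Choose an upper bound $u$, with $\|u\|\leq C$, for the elements $\pm\eta^*x\eta$ ($\eta\in\Omega$). Then $\|x(y)\|\leq 2u(y)$ for all $y\in Y$, and so $\nu(x)\leq 2C$.

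\medskip

We will prove the converse for two large classes. The argument starts from anticommuting unitaries, a classical source of bounded maps that are not differences of positive ones. See \cite{Tsui} for this phenomenon on $C^*$-algebras, and \cite{AO} for related work on minimal and maximal matrix orders over ordered Banach spaces.

\begin{lem}\label{lem:spin}
Let $S$ be a function system and $c>2\gamma(S)$. For every real linear map $w:\ell_2^N\to S^\sa$, there is $u\in S^+$ with $\|u\|\leq c\|w\|$ and $w(a)\leq u$ whenever $\|a\|\leq 1$.
\end{lem}
\begin{proof}
Take anticommuting self-adjoint unitaries $s_1,\dots,s_N$ of trace zero in a matrix algebra with normalized trace $\tr$, and put $s(a):=\sum_ia_is_i$. Then $\|s(a)\|=\|a\|$ and $\tr(s(a)s_i)=a_i$. Computing pointwise on $Y$, we see that $x:=\sum_is_i\otimes w(e_i)$ has norm $\|w\|$.

Choose $U\geq 0$ with $U\geq x$ and $\|U\|\leq c\|w\|/2$, and set $u:=2(\tr\otimes\mathrm{id})(U)$. If $\|a\|\leq 1$, then $0\leq 1+s(a)\leq 2$. Hence
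$$u\geq(\tr\otimes\mathrm{id})\big((1+s(a))U\big)\geq(\tr\otimes\mathrm{id})\big((1+s(a))x\big)=w(a).\qedhere$$
\end{proof}

We need two results from Banach space theory. The first is that a Banach lattice is lattice isomorphic to an AM-space if $\|\sum_ix_i\|\leq C\max_i\|x_i\|$ for all finite disjoint families of positive elements \cite[Theorem 2.1.12]{MN}.

\medskip

The second concerns a real $K$-convex space $E$ (see \cite[Chapters 12 and 13]{DJT} and \cite[Chapter 3]{Pis}). For an operator $w$ on $\ell_2^N$, put $\ell(w):=(\BE\|\sum_ig_iw(e_i)\|^2)^{1/2}$, where the $g_i$ are independent standard Gaussian variables. This does not depend on the orthonormal basis. There are constants $q,\kappa<\infty$ with the following properties.
\begin{itemize}
\item $E$ and $E^*$ have cotype $q$, and $(\sum_i\|w(e_i)\|^q)^{1/q}\leq\kappa\,\ell(w)$ for all $w:\ell_2^N\to E$.
\item For each $v:\ell_2^N\to E^*$, there is $w:\ell_2^N\to E$ with $\ell(w)\leq\kappa$ and $\sum_iv(e_i)(w(e_i))\geq\ell(v)$.
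\end{itemize}

\begin{thm}\label{thm:directed}
Let $S$ be a function system such that $E:=S^\sa$ is either a vector lattice under its own order or a $K$-convex Banach space. Then $S$ is dualizable if and only if it is boundedly directed.
\end{thm}
\begin{proof}
One implication was shown above. Suppose that $S$ is dualizable, and fix $c>2\gamma(S)$.

\smnoind
\emph{The lattice case.} The lattice modulus satisfies $\|x\|\leq\|\,|x|\,\|\leq\nu(x)+\nu(-x)\leq c\|x\|$. Thus $E$ is a Banach lattice under an equivalent norm, which agrees with the given one on $E^+$.

Let $x_1,\dots,x_N\in E^+$ be disjoint, and put $x:=\sum_ix_i=\bigvee_ix_i$. The map $w(e_i):=x_i$ satisfies
$$\|w\|^2=\Big\|{\sum}_ix_i^2\Big\|_{C(Y)}\leq\|x\|\,{\max}_i\|x_i\|.$$
The element $u$ of Lemma \ref{lem:spin} dominates each $x_i$, and hence dominates $x$. Therefore $\|x\|\leq c\|w\|$, which gives $\|x\|\leq c^2\max_i\|x_i\|$. So $E$ is lattice isomorphic to an AM-space, and is boundedly directed.

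\smnoind
\emph{The $K$-convex case.} Assume that $S$ is not boundedly directed, and fix $N\in\BN$. There are $x_1,\dots,x_k$ in the unit ball of $E$ with no upper bound of norm at most $N+1$. The convex subsets
$$\{(u,\dots,u):\|u\|\leq N\}\qquad\text{and}\qquad(x_1,\dots,x_k)+(E^+)^k$$
of $E^k$ are at positive distance, since small errors are dominated by small positive elements. Separating them gives positive functionals $h_1,\dots,h_k$ with
$$N\Big\|{\sum}_ih_i\Big\|<{\sum}_ih_i(x_i)\leq{\sum}_i\|h_i\|.$$
Thus there is a finitely valued random positive functional $f$ of norm one with $\|\BE f\|<1/N$.

Take independent copies $f_1,\dots,f_N$ of $f$, and independent random signs $\varepsilon_i$. Symmetrization gives
$$\BE\Big\|{\sum}_if_i\Big\|\leq 1+2\,\BE\Big\|{\sum}_i\varepsilon_if_i\Big\|\leq 3\,\BE\Big\|{\sum}_i\varepsilon_if_i\Big\|.$$
We may therefore fix values of the $f_i$ so that, with $v(e_i):=f_i$,
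$$M:=\Big\|{\sum}_if_i\Big\|\leq 3\,\BE_\varepsilon\Big\|{\sum}_i\varepsilon_if_i\Big\|\leq 3\sqrt{\pi/2}\;\ell(v)\leq 4\ell(v).$$
By Lemma \ref{lem:spin} in dimension one, $\sum_i|f_i(x)|\leq cM$ for every $x$ in the unit ball of $E$. Hence $\|v\|^2\leq cM$, and $\|\sum_i\pm f_i\|\leq cM$ for all signs. As $E^*$ has finite cotype, $M\to\infty$ when $N\to\infty$.

Choose $w$ for $v$ as in the second property above, so that $\|w\|\leq\ell(w)\leq\kappa$. Choose an orthonormal basis $(b_j)$ inductively, such that $\|w(b_j)\|$ is the norm of $w$ on $\{b_1,\dots,b_{j-1}\}^\perp$. For $m<N$, let $Q$ be the projection onto the span of $b_1,\dots,b_m$. The numbers $\|w(b_j)\|$ are non-increasing, and so
$$\|w(1-Q)\|=\|w(b_{m+1})\|\leq\kappa^2m^{-1/q}.$$
Applying Lemma \ref{lem:spin} to $w(1-Q)$, and using the invariance of the trace, we obtain
$$\frac M4\leq\sum_{i=1}^Nf_i\big(w(1-Q)e_i\big)+\sum_{j=1}^mv(b_j)(w(b_j))\leq c\kappa^2m^{-1/q}M+m\kappa\sqrt{cM}.$$
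Fix $m$ with $c\kappa^2m^{-1/q}\leq 1/8$. Then $M\leq 64m^2\kappa^2c$ for all $N>m$, which is a contradiction.
\end{proof}

For example, an infinite dimensional $L_p$-space with $1\leq p<\infty$, represented as functions on the positive part of its dual ball, has a generating cone but is not dualizable. Moreover, a superreflexive function system is dualizable if and only if it has an order unit.

\subsection{A dualizable function system that is not boundedly directed.}
The hypothesis on $E$ in Theorem \ref{thm:directed} cannot simply be dropped. Let $D:=\{-1,1\}^\BN$, with its Haar measure and coordinate functions $\varepsilon_i$, and write $\hat g(i):=\int g\varepsilon_i$.

\medskip

We use the dual form of the noncommutative Khintchine inequality \cite{LP,HM}. It provides a universal constant $C$ with the following property. If $y_i\in M_n$ are self-adjoint and $\sum_iy_i^2\leq 1$, then there is a self-adjoint $h\in L_\infty(D;M_n)$ with $\|h\|\leq C$ and $\hat h(i)=y_i$ for all $i$.

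\begin{eg}\rm
Let $S:=\BC\oplus L_\infty(D)$, embedded in $L_\infty(D)\oplus L_\infty(D)\oplus\ell_\infty$ by
$$(t,g)\mapsto(t+g)\oplus(t-g)\oplus(\hat g(i))_{i\in\BN}.$$
Let $x=(t,g)\in M_n(S)^\sa$ be a contraction. Then $\|t\|,\|g\|\leq 1$, and $\sum_i\hat g(i)^2\leq\int g^2\leq 1$. Choose $h$ as above for $y_i:=\hat g(i)_+$. The element $u:=((C+2)1_n,h)$ satisfies $u\geq 0$, $u\geq x$ and $\|u\|\leq 2C+2$. Hence $S$ is dualizable.

On the other hand, each $(0,\varepsilon_i)$ has norm one. If $(t,g)$ dominates the first $N$ of these elements, then $\hat g(i)\geq 1$ for $i\leq N$, and so $\|(t,g)\|\geq\|g\|_\infty\geq\sqrt N$. Thus $S$ is not boundedly directed.
\end{eg}

\end{document}
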